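\documentclass[12pt]{article}
\usepackage{a4wide, amsfonts, amssymb, enumerate, amsmath, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\EC}{\mathrm{E}_C}
\newcommand{\Ptr}{\mathrm{Ptr}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\rms}[1]{\lVert #1\rVert_{*}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Testing associativity with quantum queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study the number of quantum queries needed to decide whether an $n\times n$
  multiplication table is that of a semigroup. The best bounds previously known
  were $\Omega(n)$ and $O(n^{10/7})$; we replace them by $\Omega(n^{7/6})$ and
  $O(n^{4/3})$. The complexity is determined up to a constant factor in two
  cases: it is $\Theta(n^{7/6})$ for recognising $3$-nilpotent semigroups, and
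  $\Theta(n)$ for operations with a bounded number of values. Both bounds for
  ternary operations are also improved.

  Four entries of a table suffice to show that it is not associative, and one
  might hope to find them as quickly as a single marked entry. Our lower bound
  is the first to rule this out. The obstruction is already present in
  semigroups in which every product of three elements is zero.
\end{abstract}

\section{The problem}

Let $S$ be a set with $n$ elements, and let $\circ$ be a binary operation on
$S$. A \emph{query} returns the product $x\circ y$ of a chosen pair of elements,
and a quantum algorithm may make its queries in superposition. We write $A(n)$
for the least number of queries with which a quantum algorithm can decide, with
error probability at most $1/3$ on every table, whether $\circ$ is associative.
Determining $A(n)$ is the \emph{semigroup problem} of D\"orn and
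Thierauf~\cite{dt}. Only queries are counted; we make no claims about running
time.

Searching the table for one entry with a given property takes $\Theta(n)$
queries. We settle the question whether associativity can be tested at this
cost: it cannot. More precisely, there are positive constants $c_1$ and $c_2$
such that
\[
  c_1n^{7/6}\le A(n)\le c_2n^{4/3}
\]
for all large $n$. These bounds do not meet, and the exponent of $A(n)$ remains
undetermined.

Section~\ref{s:known} recalls earlier results, and Section~\ref{s:general}
collects the tools that we need. The lower bound is proved in
Section~\ref{s:lower} and the upper bound in Section~\ref{s:upper}. We then
obtain matching bounds for $3$-nilpotent semigroups in Section~\ref{s:nilpotent}
and for operations with few values in Section~\ref{s:few}. Ternary operations
are treated in Section~\ref{s:ternary}, and some questions are listed in
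Section~\ref{s:problems}.

Throughout, $[m]$ denotes $\{1,\ldots,m\}$, and all implied constants are
absolute.

\section{Earlier work}\label{s:known}

The classical problem is well understood. Rajagopalan and Schulman~\cite{rs}
gave a randomised test for associativity which runs in time $O(n^2)$, and this
is optimal.

Grover's algorithm~\cite{grover} decides whether any of $K$ objects has a given
property using $O(\sqrt K)$ tests of the property. Applied to triples, it gives
$A(n)=O(n^{3/2})$. D\"orn and Thierauf~\cite{dt} proved that $A(n)=\Omega(n)$,
even for operations with only two values. They gave an algorithm with
$O(n^{5/4})$ queries for operations with a bounded number of values, and asked
whether Grover's bound could be beaten in general. Lee, Magniez and
Santha~\cite{lms} showed that it can.

\begin{theorem}[\cite{dt,lms}]
  $A(n)=\Omega(n)$ and $A(n)=O(n^{10/7})$.
\end{theorem}

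The algorithm of \cite{lms} is a learning graph in the sense of
Belovs~\cite{belovs-span}. It uses only the fact that the four entries
witnessing a failure of associativity form a path. Le Gall, Nishimura and
Tani~\cite{lnt} extended this approach to ternary operations.

There is a reason why the lower bound stayed linear. When every positive input
has a certificate of bounded size, the adversary method with non-negative
weights cannot give more than the square root of the input length, up to a
constant factor~\cite{ss,zhang}. This barrier has recently been passed for
subgraph detection. Building on work of Belovs~\cite{belovs-new}, Gilani and
Zhou~\cite{gz} proved superlinear bounds for cliques with at least four
vertices, and Cornelissen, Gilani and Zhou~\cite{cgz} proved the bound
$\Omega(n^{13/12})$ for triangles. We know of no reduction from these problems
to associativity.

Our lower bound uses none of the theorems of those papers, but its method is
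related to theirs. As in~\cite{cgz}, the state of an algorithm on a positive
input is compared with a signed and averaged combination of its states on
negative inputs. Mixed differences of states are also the basis of the proofs of
Ambainis, Kokainis and Vihrovs~\cite{akv} for element distinctness and its
relatives.

Table~\ref{t:bounds} compares the old and new bounds.

\begin{table}[ht]
  \begin{center}
    \begin{tabular}{|l|c|c|c|c|}\hline
      & \multicolumn{2}{c|}{Previously} & \multicolumn{2}{c|}{This paper}\\
      Problem & lower & upper & lower & upper\\\hline
      Associativity & $n$ & $n^{10/7}$ & $n^{7/6}$ & $n^{4/3}$\\
      $3$-nilpotency & -- & -- & $n^{7/6}$ & $n^{7/6}$\\
      Associativity, boundedly many values & $n$ & $n^{5/4}$ & -- & $n$\\
      Ternary associativity & $n^{3/2}$ & $n^{169/80}$ & $n^{5/3}$ & $n^2$\\
      \hline
    \end{tabular}
    \caption{Bounds on the number of quantum queries. The entry $n^{3/2}$ is the
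    bound for searching a ternary table, and the entry $n^{169/80}$ omits
    logarithmic factors.}\label{t:bounds}
  \end{center}
\end{table}

\section{Generalities about query algorithms}\label{s:general}

Let $J$ and $\Sigma$ be finite sets, and let $F:\Sigma^J\to\{0,1\}$. An input
$a=(a_j)_{j\in J}$ is \emph{positive} if $F(a)=1$ and \emph{negative} otherwise.

A quantum query algorithm acts on a Hilbert space which is an orthogonal sum of
\emph{blocks}, one for each $j\in J$. We write $P_j$ for the projection onto
block $j$, and $P_D=\sum_{j\in D}P_j$ for $D\subseteq J$. The query operator
$O_a$ is unitary and preserves every block, and its action on block $j$ depends
only on $a_j$. The states of the algorithm are the unit vectors given by
\[
  \psi_{t+1}=U_{t+1}O_a\psi_t,
\]
where the initial state $\psi_0$ and the unitary operators $U_t$ do not depend
on $a$. The answer is obtained by measuring the last state. The acceptance
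probabilities of two unit vectors differ by at most the distance between the
vectors. So if the algorithm computes $F$ with error at most $1/3$, then its
last states on a positive input and on a negative input are at distance at least
$1/3$.

Our algorithms come from the dual adversary bound, which we use in the following
form.

\begin{theorem}[\cite{lmrss}; see also {\cite[Section 2.1]{belovs-kdist}}]
  \label{t:dual}
  Suppose that for each $j\in J$ there are real vectors $u_{a,j}$, for $a$
  negative, and $v_{b,j}$, for $b$ positive, such that
  \begin{equation}\label{e:dual}
    \sum_{j:\,a_j\ne b_j}\ip{u_{a,j}}{v_{b,j}}=1,\qquad
    \sum_j\norm{u_{a,j}}^2\le K,\qquad \sum_j\norm{v_{b,j}}^2\le K
  \end{equation}
  for all such $a$ and $b$. Then $F$ can be computed with error at most $1/3$
  using $O(K)$ quantum queries.
\end{theorem}

The next lemma is a version of the adaptive learning graphs of Belovs and
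Lee~\cite{bl}, combined with the usual composition with OR. We include a proof
to fix the precise form that we use.

We allow some of the variables $a_j$ to be \emph{compound}. Such a variable is a
bit which cannot be queried directly, and is the OR of $L$ input bits of its own
which can. A compound variable has \emph{cost} $\sqrt L$, and any other variable
has cost $1$. A \emph{step} consists of a label, a set $D\subseteq J$, an
assignment of values to the variables in $D$, and a set $D'\subseteq J$. We say
that the step \emph{loads} $D'$, and that an input \emph{meets} the step if it
agrees with the assignment on $D$.

\begin{lemma}\label{l:load}
  Let $\mathcal S_1,\ldots,\mathcal S_k$ be finite families of steps. Suppose
  that to each positive input $b$ there is associated a random sequence of steps
  $\sigma_i\in\mathcal S_i$, all met by $b$, whose sets satisfy $D_1=\emptyset$
  and $D_{i+1}=D_i\cup D_i'$, and such that every input agreeing with $b$ on
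  $D_k\cup D_k'$ is positive. Suppose also that, for each $i$,
  \begin{enumerate}[(i)]
    \item every step in $\mathcal S_i$ loads variables of total cost at most
      $\ell_i$;
    \item $\Pr[\sigma_i=\sigma]\le p_i$ for every $b$ and every $\sigma$;
    \item every input meets at most $M_i$ steps in $\mathcal S_i$.
  \end{enumerate}
  Then $F$ can be computed with $O\big(\sum_i\ell_i\sqrt{p_iM_i}\big)$ quantum
  queries.
\end{lemma}

\begin{proof}
  Fix a linear order on $J$. Take an orthonormal basis indexed by quadruples
  consisting of an index $i$, a step $\sigma\in\mathcal S_i$, a variable $j$
  loaded by $\sigma$, and an assignment to the variables loaded by $\sigma$
  which precede $j$. Let $e(i,\sigma,j,a)$ be the basis vector whose assignment
  agrees with $a$. Put $\gamma_i=(p_i/M_i)^{1/4}$, and define
  \[
    u_{a,j}=\sum_i\gamma_i\sum_{\sigma\text{ met by }a}e(i,\sigma,j,a),\qquad
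    v_{b,j}=\sum_i\gamma_i^{-1}\sum_\sigma\Pr[\sigma_i=\sigma]\,e(i,\sigma,j,b),
  \]
  where $\sigma$ runs over steps in $\mathcal S_i$ which load $j$.

  If $a$ meets $\sigma$ and differs from $b$ on a variable loaded by $\sigma$,
  then only the first such variable contributes to the first sum in
  (\ref{e:dual}). Hence this sum equals
  \[
    \sum_i\Pr[\,a\text{ agrees with }b\text{ on }D_i\text{ but not on }D_i'\,].
  \]
  Since $a$ is negative, exactly one of these events occurs, and the sum is $1$.
  Moreover, the sums of $\norm{u_{a,j}}^2$ and of $\norm{v_{b,j}}^2$, each
  weighted by the cost of $j$, are at most $\sum_i\gamma_i^2\ell_iM_i$ and
  $\sum_i\gamma_i^{-2}\ell_ip_i$, respectively. Both bounds are equal to
  $\sum_i\ell_i\sqrt{p_iM_i}$.

  It remains to pass from a compound variable $j$ to its input bits. Let
  $e_1,e_2$ be orthonormal. For each input $a$, define vectors $g_{a,z}$ and
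  $h_{a,z}$, for $z\in[L]$, as follows. If all the bits are $0$, put
  $g_{a,z}=L^{-1/4}e_1$ and $h_{a,z}=L^{-1/4}e_2$ for every $z$. Otherwise put
  $g_{a,z}=L^{1/4}e_2$ and $h_{a,z}=L^{1/4}e_1$ at the first bit equal to $1$,
  and let the other vectors be zero. Then
  $\sum_z\norm{g_{a,z}}^2=\sum_z\norm{h_{a,z}}^2=\sqrt L$. The sum of
  $\ip{g_{a,z}}{h_{b,z}}$ over the bits on which $a$ and $b$ differ is $1$ if
  $a_j\ne b_j$ and $0$ otherwise. So we may assign $u_{a,j}\otimes g_{a,z}$ and
  $v_{b,j}\otimes h_{b,z}$ to bit $z$, and apply Theorem~\ref{t:dual}.
\end{proof}

For the lower bound we need one inequality about random sets. Let
$0<\theta<1$, and let $C$ contain each element of $[N]$ independently with
probability $\theta$. We write $\EC$ for the average over $C$. If $g$ is a
function from subsets of $[N]$ to a Hilbert space, and $c\in[N]$, put
\[
  \partial_cg=\EC\big[g(C\cup\{c\})-g(C)\big].
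\]

\begin{lemma}\label{l:bessel}
  $\sum_{c\in[N]}\norm{\partial_cg}^2\le\theta^{-1}\,\EC\norm{g(C)}^2$.
\end{lemma}

\begin{proof}
  The functions $\chi_c=(1_{c\in C}-\theta)/\sqrt{\theta(1-\theta)}$ are
  orthonormal. The set $C\cup\{c\}$ is distributed as $C$ conditioned to contain
  $c$, so $\EC[\chi_c\,g(C)]=\sqrt{\theta/(1-\theta)}\;\partial_cg$. The result
  follows from Bessel's inequality.
\end{proof}

\section{A lower bound}\label{s:lower}

\subsection{Tables and pointers}

Call an operation \emph{$3$-nilpotent} if there is an element $0$ such that
$(x\circ y)\circ z=x\circ(y\circ z)=0$ for all $x,y,z$. Our aim is the following
result.

\begin{theorem}\label{t:lower}
  $A(n)=\Omega(n^{7/6})$. The same bound holds under the promise that the
  operation is either $3$-nilpotent or not associative.
\end{theorem}

We deduce this from a bound for a simpler problem. Let $L\ge m$ and $N=mL$. An
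input to the \emph{pointer problem} $\Ptr(m,L)$ consists of a list
$f:[N]\to\{0,1,\ldots,m\}$ and an $m\times L$ matrix $B$ of zeros and ones. A
query returns one entry of $f$ or of $B$. A row of $B$ is \emph{marked} if it
contains a $1$, and the input is positive if some non-zero entry of $f$ is the
number of a marked row.

\begin{prop}\label{p:pointer}
  For all sufficiently large $m$ and all $L\ge m$, a quantum algorithm for
  $\Ptr(m,L)$ makes at least $m^{2/3}L^{1/2}/100$ queries.
\end{prop}

This resembles the claw problem with small range, for which Ambainis, Balodis
and Iraids~\cite{abi} obtained a bound of the same shape by a reduction. The
difference is that here an algorithm can go directly to the row named by an
entry of the list.

\begin{proof}[Proof of Theorem~\ref{t:lower}]
  Let $m=\lfloor(n-2)/3\rfloor$. Choose disjoint subsets $X,U,Z$ of $S$, each of
  size $m$, and two further elements $0$ and $e$. Given an input to
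  $\Ptr(m,m)$, index the list by $X\times X$, the rows of $B$ by $U$, and its
  columns by $Z$. Define
  \[
    x\circ y=f(x,y)\quad(x,y\in X),\qquad
    u\circ z=e\quad(u\in U,\ z\in Z,\ B(u,z)=1),
  \]
  and let every other product be $0$. Each entry of this table depends on at
  most one entry of the input.

  Every product lies in $U\cup\{0,e\}$, whereas the right factor of a non-zero
  product lies in $X\cup Z$. Hence $x\circ(y\circ z)=0$ for all $x,y,z\in S$. On
  the other hand, $(x\circ y)\circ z\ne0$ if and only if $x,y\in X$, $z\in Z$,
  $f(x,y)\in U$ and $B(f(x,y),z)=1$. So negative inputs give $3$-nilpotent
  semigroups, and positive inputs give operations which are not associative.
  Now apply Proposition~\ref{p:pointer}.
\end{proof}

\subsection{Hiding a pointer}

We turn to Proposition~\ref{p:pointer}. The idea is to compare the effect of
inserting a pointer to a marked row with the effect of inserting a pointer to an
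unmarked row which has about $m^{1/3}$ pointers already. The first effect must
be large, while the second is small on average. We show that the two cannot be
separated quickly.

Put
\[
  T=m^{2/3}L^{1/2},\qquad\theta=m^{-2/3}L^{-1}.
\]
Then $N\theta=m^{1/3}$ and $m\theta\le m^{-2/3}$, and
\begin{equation}\label{e:parameters}
  mN\sqrt L=T^3,\qquad \frac{mN}{\theta}=T^4,\qquad mLN\theta=T^2,\qquad
  mN\ge T^2,\qquad \theta\le\frac1T.
\end{equation}
Fix an algorithm which solves $\Ptr(m,L)$ with $q\le T$ queries. We write $P_c$
for the projection belonging to position $c$ of the list, $P_{i,z}$ for the one
belonging to entry $(i,z)$ of the matrix, and $R_i=\sum_zP_{i,z}$.

We specify an input by pairs $\omega_i=(z_i,C_i)$ for $i\in[m]$, where
$z_i\in\{0,1,\ldots,L\}$ and $C_i\subseteq[N]$. The entry $B(i,z)$ is $1$ exactly
when $z=z_i$. The entry $f(c)$ is the least $i$ with $c\in C_i$, or $0$ if there
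is no such $i$. Choose the $\omega_i$ independently, each according to one of
the following three rules, selected with equal probability:
\begin{enumerate}[(a)]
  \item $\omega_i=(0,\emptyset)$;
  \item $\omega_i=(z,\emptyset)$, with $z$ uniform in $[L]$;
  \item $\omega_i=(0,C)$, where $C$ contains each element of $[N]$ independently
    with probability $\theta$.
\end{enumerate}
Every input obtained in this way is negative.

Now fix $i$ and the pairs $\omega_j$ for $j\ne i$. Let $\psi_t(z,C)$ be the state
after $t$ queries, and $O(z,C)$ the query operator, when $\omega_i=(z,C)$. Let
$H$ be the set of positions lying in no $C_j$ with $j<i$, so that
$f^{-1}(i)=C\cap H$. Writing $O=O(0,\emptyset)$, we have
\begin{equation}\label{e:additive}
  O(z,C)=O+\rho_z+\sum_{b\in C}\delta_b.
\end{equation}
Here $\rho_0=0$, and $\delta_b=0$ for $b\notin H$. The remaining operators have
norm at most $2$, and satisfy $\rho_z=P_{i,z}\rho_zP_{i,z}$ and
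$\delta_b=P_b\delta_bP_b$.

From now on, $\E$ denotes the average over independent choices of a uniform
$i\in[m]$, the pairs $\omega_j$ for $j\ne i$, a uniform $z\in[L]$ and a uniform
$c\in[N]$. For a vector $\phi$ depending on these choices, put
$\rms\phi=(\E\norm\phi^2)^{1/2}$; this is a norm. The average $\EC$ is taken
separately, with $C$ as in (c).

\begin{lemma}\label{l:spread}
  For every $t$, each of the numbers
  \begin{gather*}
    \E\norm{R_i\psi_t(0,\emptyset)}^2,\qquad
    \E\norm{R_i\psi_t(z,\emptyset)}^2,\\
    \E\,\EC\norm{R_i\psi_t(0,C)}^2,\qquad
    \E\,\EC\norm{P_{C\cap H}\psi_t(0,C)}^2
  \end{gather*}
  is at most $3/m$.
\end{lemma}

\begin{proof}
  On every input, $\sum_i\norm{R_i\psi_t}^2\le1$ and
  $\sum_i\norm{P_{f^{-1}(i)}\psi_t}^2\le1$. So, when all $m$ pairs are random
  and $i$ is uniform, the $i$th term of either sum has mean at most $1/m$. Each
  number in the statement is such a mean, conditioned on the rule used for
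  $\omega_i$. The conditioning event has probability $1/3$.
\end{proof}

Put $\bar\psi_t=\EC\,\psi_t(0,C)$. The first part of the next lemma is the
adversary argument of Ambainis~\cite{ambainis-adv}, and the second is an
averaged form of the hybrid argument of~\cite{bbbv}.

\begin{lemma}\label{l:drift}
  For every $t$,
  \[
    \rms{\psi_t(z,\emptyset)-\psi_t(0,\emptyset)}
      \le\sqrt{\frac{12t}{m\sqrt L}},\qquad
    \rms{\bar\psi_t-\psi_t(0,\emptyset)}\le t\sqrt{\frac{12\theta}{m}}.
  \]
\end{lemma}

\begin{proof}
  Both differences vanish when $t=0$. The operator $O(z,\emptyset)^*O-I$ has
  norm at most $2$ and is supported on the block $(i,z)$. So the next query
  increases the squared distance between the unit vectors $\psi_t(z,\emptyset)$
  and $\psi_t(0,\emptyset)$ by at most
  \[
    4\,\norm{P_{i,z}\psi_t(z,\emptyset)}\,\norm{P_{i,z}\psi_t(0,\emptyset)}.
  \]
  The vector $\psi_t(0,\emptyset)$ does not depend on $z$. By the
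  Cauchy--Schwarz inequality and Lemma~\ref{l:spread}, the mean increase is at
  most $4\sqrt{3/m}\sqrt{3/(mL)}=12/(m\sqrt L)$. This proves the first bound.

  For the second, (\ref{e:additive}) gives
  \[
    \bar\psi_{t+1}-\psi_{t+1}(0,\emptyset)
    =U_{t+1}\Big(O\big(\bar\psi_t-\psi_t(0,\emptyset)\big)
      +\theta\sum_{b\in H}\delta_b\,\EC\,\psi_t(0,C\cup\{b\})\Big).
  \]
  The terms of the last sum lie in different blocks. By convexity, the squared
  norm of $\theta$ times this sum is at most
  \begin{equation}\label{e:pointed}
    4\theta^2\sum_{b\in H}\EC\norm{P_b\psi_t(0,C\cup\{b\})}^2
    =4\theta\,\EC\norm{P_{C\cap H}\psi_t(0,C)}^2.
  \end{equation}
  The mean of this quantity is at most $12\theta/m$, by Lemma~\ref{l:spread}.
  The result follows by induction on $t$.
\end{proof}

Write $\partial_c\psi_t$ for $\partial_c$ applied to the function
$C\mapsto\psi_t(0,C)$. The difference between the two effects described at the
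start of this subsection is
\[
  \Xi_t=\psi_t(z,\{c\})-\psi_t(z,\emptyset)-\partial_c\psi_t.
\]

\begin{lemma}\label{l:mixed}
  $\rms{\Xi_t}\le23t/T$ for all $t\le q$.
\end{lemma}

\begin{proof}
  We have $\Xi_0=0$. Put $O^+=O(z,\{c\})$. Then
  $\Xi_{t+1}=U_{t+1}(O^+\Xi_t+\varepsilon)$, where
  \begin{align*}
    \varepsilon={}&\big(O^+-O(z,\emptyset)\big)\psi_t(z,\emptyset)
      +\EC\Big[\big(O^+-O(0,C\cup\{c\})\big)\psi_t(0,C\cup\{c\})\Big]\\
      &-\EC\Big[\big(O^+-O(0,C)\big)\psi_t(0,C)\Big].
  \end{align*}
  As $U_{t+1}$ and $O^+$ are unitary, it is enough to show that
  $\rms\varepsilon\le23/T$. By (\ref{e:additive}), the three differences of
  operators appearing here are
  \[
    \delta_c,\qquad \rho_z-\sum_{b\in C\setminus\{c\}}\delta_b,\qquad
    \rho_z+1_{c\notin C}\,\delta_c-\sum_{b\in C\setminus\{c\}}\delta_b.
  \]
  Therefore $\varepsilon=\varepsilon_1+\varepsilon_2-\varepsilon_3$, where
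  \begin{align*}
    \varepsilon_1&=\delta_c\big(\psi_t(z,\emptyset)-\bar\psi_t\big)
      +\delta_c\,\EC\big[1_{c\in C}\,\psi_t(0,C)\big],\\
    \varepsilon_2&=\rho_z\,\partial_c\psi_t,\\
    \varepsilon_3&=\EC\sum_{b\in C}\delta_b
      \big(\psi_t(0,C\cup\{c\})-\psi_t(0,C)\big).
  \end{align*}
  In the last line we have included the term $b=c$, which is zero whenever it
  occurs. We bound the three vectors in turn, using (\ref{e:parameters}) and
  $t\le T$.

  The vector $\psi_t(z,\emptyset)-\bar\psi_t$ does not depend on $c$, and the
  second term of $\varepsilon_1$ has norm at most $2\theta$. Averaging over $c$
  and applying Lemma~\ref{l:drift}, we get
  \[
    \rms{\varepsilon_1}
    \le\frac2{\sqrt N}\left(\sqrt{\frac{12t}{m\sqrt L}}
      +t\sqrt{\frac{12\theta}m}\right)+2\theta
    \le\frac{4\sqrt{12}+2}{T}.
  \]

  The vector $\partial_c\psi_t$ does not depend on $z$. We first average over
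  $z$, and then apply Lemma~\ref{l:bessel} to the function
  $C\mapsto R_i\psi_t(0,C)$. With Lemma~\ref{l:spread}, this gives
  \[
    \rms{\varepsilon_2}^2\le\frac4L\,\E\norm{R_i\partial_c\psi_t}^2
    \le\frac4{LN\theta}\,\E\,\EC\norm{R_i\psi_t(0,C)}^2
    \le\frac{12}{mLN\theta}=\frac{12}{T^2}.
  \]

  Finally, let $g_b(C)=P_b\psi_t(0,C\cup\{b\})$. Conditioning on $b\in C$ shows
  that $\varepsilon_3=\theta\sum_{b\in H}\delta_b\,\partial_cg_b$, and the terms
  of this sum are orthogonal. We apply Lemma~\ref{l:bessel} to each $g_b$, and
  then use (\ref{e:pointed}) and Lemma~\ref{l:spread}, to obtain
  \[
    \rms{\varepsilon_3}^2
    \le\frac{4\theta^2}{N\theta}\,\E\sum_{b\in H}\EC\norm{g_b(C)}^2
    =\frac4N\,\E\,\EC\norm{P_{C\cap H}\psi_t(0,C)}^2
    \le\frac{12}{mN}\le\frac{12}{T^2}.
  \]
  Altogether, $\rms\varepsilon\le(6\sqrt{12}+2)/T<23/T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:pointer}]
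  The input with $\omega_i=(z,\emptyset)$ is negative. The input with
  $\omega_i=(z,\{c\})$ is positive whenever $c\in H$, and this has probability
  at least $1-m\theta\ge1-m^{-2/3}$. Hence
  \[
    \rms{\psi_q(z,\{c\})-\psi_q(z,\emptyset)}\ge\tfrac13\sqrt{1-m^{-2/3}}.
  \]
  By Lemma~\ref{l:bessel},
  $\rms{\partial_c\psi_q}\le(N\theta)^{-1/2}=m^{-1/6}$. So Lemma~\ref{l:mixed}
  gives
  \[
    \frac{23q}{T}\ge\tfrac13\sqrt{1-m^{-2/3}}-m^{-1/6},
  \]
  and therefore $q\ge T/100$ when $m$ is large enough.
\end{proof}

\section{An upper bound}\label{s:upper}

We now improve the algorithm of Lee, Magniez and Santha.

\begin{theorem}\label{t:upper}
  $A(n)=O(n^{4/3})$.
\end{theorem}

The saving comes from the fact that chains of equivalence relations are short.
Once $x\circ y$ and $y\circ z$ are known, the associative law for $(x,y,z)$
asserts that two specified entries of the table are equal. If we impose such
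equations one at a time, the equivalence relations which they generate on the
entries form a chain, and its length is less than the number of entries
involved. Any equation at which the chain does not grow follows from earlier
ones, and need not be tested.

With a view to Section~\ref{s:ternary}, we work in a little more generality. Let
$X,Z,U,V$ be sets of size $n$, let $Y$ have size $m$, and let $W$ have size $w$.
Suppose that we may query four functions
\[
  f:X\times Y\to U,\qquad h:Y\times Z\to V,\qquad
  G:U\times Z\times W\to\Sigma,\qquad K:X\times V\times W\to\Sigma.
\]
We wish to test the identity
\begin{equation}\label{e:identity}
  G(f(x,y),z,t)=K(x,h(y,z),t)\qquad(x\in X,\ y\in Y,\ z\in Z,\ t\in W).
\end{equation}

\begin{prop}\label{p:identity}
  For any integers $r$ and $s$ with $1\le r\le m/2$ and $1\le s\le n/2$, the
  identity (\ref{e:identity}) can be tested with
  \[
    O\left(rs+s\sqrt m+n\sqrt{\frac{mr}s}+\sqrt{\frac{mn^3w}{rs}}\right)
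  \]
  quantum queries.
\end{prop}

\begin{proof}
  We apply Lemma~\ref{l:load}, calling an input positive if the identity fails.
  A \emph{box} is a triple of subsets $X'\subseteq X$, $Y'\subseteq Y$ and
  $Z'\subseteq Z$. Its \emph{data} are the entries of $f$ on $X'\times Y'$ and
  of $h$ on $Y'\times Z'$.

  The values of the data determine a bipartite multigraph on the disjoint union
  of $U\times Z'$ and $X'\times V$. For each $(x,y,z)\in X'\times Y'\times Z'$
  there is an edge joining $(f(x,y),z)$ to $(x,h(y,z))$. By a fixed rule, choose
  a spanning tree in each connected component, and number the edges of the
  resulting forest. If $|X'|=|Z'|=s$, then the forest has fewer than $2ns$
  edges.

  For a positive input, fix a quadruple $(x^*,y^*,z^*,t^*)$ at which the
  identity fails. Choose a uniformly random box with sides of sizes $s-1$, $r-1$
  and $s-1$, avoiding $x^*$, $y^*$ and $z^*$, respectively. Each such box has
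  probability
  \[
    p=\binom{n-1}{s-1}^{-2}\binom{m-1}{r-1}^{-1}.
  \]
  The first step loads the data of this box. As in~\cite{lms}, we then add one
  element at a time. The second, third and fourth steps add $y^*$, $x^*$ and
  $z^*$, in that order, each loading the new data.

  Colour each vertex $(u,z)$ of the graph of the final box by $G(u,z,t^*)$, and
  each vertex $(x,v)$ by $K(x,v,t^*)$. The ends of the edge belonging to
  $(x^*,y^*,z^*)$ have different colours. They are joined by a path in the
  forest, so some edge of the forest also has ends of different colours. The
  fifth step loads the entries of $G$ and $K$ giving the two colours on the
  first such edge. Together with the data, these entries show that the identity
  fails.

  We label the first step by its box. We label each of the next three by the
  current box and the element to be added. We label the fifth by the box, the
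  number of the edge in the forest, and the element $t^*$ of $W$. Let
  $\mathcal S_i$ consist of all steps of the $i$th kind, over all labels and all
  assignments to the data already loaded. The label and the assignment determine
  the step, so an input meets at most one step with each label. Thus we may take
  $M_i$ to be the number of labels. For a given positive input, each label
  determines the original box, so we may take $p_i=p$. Since
  \[
    \binom n{s-1}\le2\binom{n-1}{s-1},\qquad
    \binom ns=\frac ns\binom{n-1}{s-1},
  \]
  and similarly for $m$ and $r$, we obtain the bounds in Table~\ref{t:steps}.
  Its third row is dominated by its fourth, up to a constant factor, and the
  result follows.
\end{proof}

\begin{table}[ht]
  \[
    \renewcommand{\arraystretch}{1.4}
    \begin{array}{|c|c|c|c|}\hline
      i&\ell_i&\text{bound for }p_iM_i&
        \text{order of }\ell_i\sqrt{p_iM_i}\\\hline
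      1&2rs&8&rs\\
      2&2s&8m&s\sqrt m\\
      3&r&4(m/r)\,n&\sqrt{mnr}\\
      4&r&2(n/s)(m/r)\,n&n\sqrt{mr/s}\\
      5&2&(n/s)^2(m/r)\cdot2ns\cdot w&\sqrt{mn^3w/(rs)}\\\hline
    \end{array}
  \]
  \caption{The five steps in the proof of Proposition~\ref{p:identity}.}
  \label{t:steps}
\end{table}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
  Take $X=Y=Z=U=V=S$ and $w=1$, and let all four functions be the operation
  $\circ$. Then (\ref{e:identity}) is the associative law. With $m=n$,
  $r=\lceil n^{1/2}\rceil$ and $s=\lceil n^{5/6}\rceil$, each of the four terms
  in Proposition~\ref{p:identity} is $O(n^{4/3})$.
\end{proof}

\paragraph{Remark} The forest depends on the values of the products which have
been loaded, and not only on their positions. This is the point at which we use
more about associativity than the shape of its certificates.

\section{Nilpotent semigroups}\label{s:nilpotent}

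The $3$-nilpotent semigroups form a very large class; they are the ones counted
by Kleitman, Rothschild and Spencer~\cite{krs} in their work on the number of
all semigroups of order $n$. For this class our lower bound is sharp.

\begin{theorem}\label{t:nilpotent}
  The quantum query complexity of deciding whether a table of order $n$ is that
  of a $3$-nilpotent semigroup is $\Theta(n^{7/6})$.
\end{theorem}

We first show that Proposition~\ref{p:pointer} is optimal. The algorithm follows
the pattern of that of Ambainis for element distinctness~\cite{ambainis-ed}.

\begin{prop}\label{p:pointer-upper}
  $\Ptr(m,L)$ can be solved with $O(m^{2/3}L^{1/2})$ quantum queries.
\end{prop}

\begin{proof}
  We may assume that $m$ is large. Let $r=\lceil m^{2/3}\rceil$, and regard the
  OR of each row of $B$ as a compound variable. For a positive input, fix a
  position $c^*$ such that row $i^*=f(c^*)$ is marked. Choose a uniformly random
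  set of $r-1$ rows other than $i^*$, and put $p=\binom{m-1}{r-1}^{-1}$.

  We use three steps. The first loads the variables of the chosen rows, the
  second loads the variable of row $i^*$, and the third loads $f(c^*)$. They are
  labelled, respectively, by a set of $r-1$ rows, by such a set and a further
  row, and by a set of $r$ rows and a position in the list. In
  Lemma~\ref{l:load} we may take $p_i=p$ and
  \[
    \ell_1=r\sqrt L,\quad pM_1\le2;\qquad
    \ell_2=\sqrt L,\quad pM_2\le2m;\qquad
    \ell_3=1,\quad pM_3=\frac{mN}{r}.
  \]
  As $N=mL$, the number of queries is
  $O\big(r\sqrt L+\sqrt{mL}+m\sqrt{L/r}\big)=O(m^{2/3}L^{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nilpotent}]
  The lower bound is contained in Theorem~\ref{t:lower}. For the upper bound,
  choose any $a\in S$ and compute $o=(a\circ a)\circ a$, which is the only
  candidate for the zero. Let $f(x,y)=x\circ y$, and let $B(u,z)=1$ exactly when
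  $u\circ z\ne o$. The resulting input to $\Ptr(n,n)$ is negative if and only if
  $(x\circ y)\circ z=o$ for all $x,y,z$. The other bracketing is tested in the
  same way, using the transposed table. By Proposition~\ref{p:pointer-upper},
  both tests take $O(n^{7/6})$ queries, and a bounded number of repetitions
  brings the total error below $1/3$.
\end{proof}

\section{Operations with few values}\label{s:few}

D\"orn and Thierauf~\cite{dt} also considered operations whose values all lie in
a given subset $M$ of $S$. For bounded $|M|$ they left a gap between $n$ and
$n^{5/4}$. We close it by arguing with subspaces in place of equivalence
relations.

\begin{theorem}
  If all products lie in a given set $M$ of size $k$, then associativity can be
  tested with $O(kn)$ quantum queries. For each fixed $k\ge2$, the complexity is
  therefore of order $n$.
\end{theorem}

\begin{proof}
  Identify $S$ with the set of integers $[n]$. Read the products $u\circ z$ and
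  $x\circ u$ for all $u\in M$ and $x,z\in S$, which takes $2kn$ queries. For
  $x,z\in S$ we then know the real linear form
  \[
    \lambda_{x,z}=\sum_{u\in M}(u\circ z)\,\xi_{x,u}
      -\sum_{v\in M}(x\circ v)\,\eta_{v,z}
  \]
  in the $2kn$ indeterminates $\xi_{x,u}$ and $\eta_{v,z}$. Choose a set $\Pi$
  of at most $2kn$ pairs $(x,z)$ whose forms span all the others.

  For $y\in S$, let $\chi_y$ be the point at which $\xi_{x,u}=1$ if
  $x\circ y=u$, and $\eta_{v,z}=1$ if $y\circ z=v$, all other coordinates being
  $0$. Then
  \[
    \lambda_{x,z}(\chi_y)=(x\circ y)\circ z-x\circ(y\circ z).
  \]
  So the operation is associative if and only if the associative law holds for
  the triples $(x,y,z)$ with $(x,z)\in\Pi$. There are at most $2kn^2$ of these,
  and Grover's algorithm tests them with $O(n\sqrt k)$ queries. The lower bound
  $\Omega(n)$ is proved in \cite{dt} using operations with two values.
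\end{proof}

\section{Ternary operations}\label{s:ternary}

A ternary operation $(a,b,c)\mapsto[a,b,c]$ on $S$ is \emph{associative} if
\[
  [[a,b,c],d,e]=[a,[b,c,d],e]=[a,b,[c,d,e]]
\]
for all $a,b,c,d,e\in S$. Le Gall, Nishimura and Tani~\cite{lnt} showed that
this can be tested with $n^{169/80}$ queries, up to logarithmic factors.

\begin{theorem}
  The quantum query complexity of testing whether a ternary operation on $n$
  elements is associative is $\Omega(n^{5/3})$ and $O(n^2)$.
\end{theorem}

\begin{proof}
  Each of the two equations has the form (\ref{e:identity}) with $m=n^2$ and
  $w=n$. For the first take $x=a$, $y=(b,c)$, $z=d$ and $t=e$. For the second
  take $x=b$, $y=(c,d)$, $z=e$ and $t=a$. Proposition~\ref{p:identity}, with
  $r=n$ and $s=\lfloor n/2\rfloor$, gives the upper bound.

  For the lower bound, let $m=\lfloor(n-2)/3\rfloor$, and take $X,U,Z$ and $0,e$
  as in the proof of Theorem~\ref{t:lower}. Given an input to $\Ptr(m,m^2)$,
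  index the list by $X^3$, the rows of $B$ by $U$, and its columns by $Z^2$. Put
  $[x_1,x_2,x_3]=f(x_1,x_2,x_3)$ on $X^3$, put $[u,z_1,z_2]=e$ when
  $B(u,(z_1,z_2))=1$, and let all other products be $0$. A product whose second
  or third argument is itself a product is then $0$. A product whose first
  argument is itself a product can be non-zero if and only if the input is
  positive. So the operation is associative exactly when the input is negative,
  and Proposition~\ref{p:pointer} gives the bound $\Omega(m^{5/3})$.
\end{proof}

\section{Open problems}\label{s:problems}

\paragraph{Problem 1} Determine the exponent of $A(n)$. Is it $7/6$? By
Theorem~\ref{t:nilpotent}, a better lower bound would have to use semigroups
which are not $3$-nilpotent.

\paragraph{Problem 2} How fast can the number of values of an operation grow
while associativity can still be tested with $O(n)$ queries?

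\paragraph{Problem 3} D\"orn and Thierauf~\cite{dt} showed that the complexity
of recognising quasigroups lies between $n$ and $n^{7/6}$, and asked for the gap
to be closed. Can the method of Section~\ref{s:lower} be adapted to Latin
squares, whose entries cannot be changed independently?

\end{document}
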